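\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\begin{center}
{\Large One dispersive formula for the $\kappa$ and the $K_0^*(1430)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Partial-wave dispersion relations for $K\pi$ scattering have so far
stopped at 1.05 GeV.
They fix the $\kappa$ pole, but the $K_0^*(1430)$ has had to be
extracted with a fitted formula or a Pad\'e approximant.
New relations are derived from the standard assumptions, using cubic
curves in the Mandelstam plane.
They hold on the real axis up to 1.62 GeV and throughout the complex disc
$|s-100m_\pi^2|\le 35m_\pi^2$, which contains the $K_0^*(1430)$ pole.
They also cover the whole range quoted for the $\kappa$.
Both second-sheet poles become zeros of one expression, built from two
scattering lengths and convergent sums of partial waves.
No combination of fixed-$t$ and hyperbolic relations can do this: all
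fail beyond 1.40 GeV.
No data are refitted.
\end{abstract}

\section{Introduction}
Two things are done here.
The first is to replace fitted formulae for the $K\pi$ S-wave by an exact
one, valid at both of its lowest poles.
Bugg \cite{Bugg} fitted scattering and production data with an
$s$-dependent Breit-Wigner form.
With his errors added in quadrature, he found poles at
$(663\pm35)-i(329\pm23)$ MeV and $(1427\pm14)-i(135\pm21)$ MeV.
He noted that the error due to the choice of formula is hard to estimate.

For the $\kappa$, Roy-Steiner equations remove that error.
They give $(658\pm13)-i(279\pm12)$ MeV \cite{DM} and
$(648\pm7)-i(280\pm16)$ MeV \cite{PR}.
These equations come from dispersion relations at fixed $t$ or on the
hyperbolae of Hite and Steiner \cite{HS}.
They reach at most 1.05 GeV on the real axis, and their complex domains
contain only the $\kappa$ and $K^*(892)$ \cite{BDM,Review,Pade}; a recent
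study of such domains is Ref.~\cite{Cao}.
For the $K_0^*(1430)$ one has instead the Pad\'e result
$(1431\pm6)-i(110\pm19)$ MeV \cite{Pade}.
There, two parametrisations of the same real-axis amplitude give
half-widths of 97 and 122 MeV.

In units of $m_\pi^2$, the relations derived below hold in the regions
\begin{equation}
|s-100|\le35,\qquad |s-19-21i|\le6.5,\qquad
s\ \mbox{real},\ \ (m_K+m_\pi)^2<s\le135 .
\label{regions}
\end{equation}
The first contains the $K_0^*(1430)$ and the second the $\kappa$.

The second task is to show that new curves are really needed.
Fixed-$t$ lines and hyperbolae fail whenever ${\rm Re}\,s\ge101$.
This remains true if their parameters are complex and are chosen afresh
at every scattering angle.

The method has antecedents in $\pi\pi$ scattering.
Mahoux, Roy and Wanders used different curves in different regions
\cite{MRW}.
Auberson and Epele gained further range on the real axis by setting a
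product of two linear factors equal to a constant \cite{AE}; that idea is
used here.
Dispersion relations on general curves for identical particles are
developed in Ref.~\cite{Elias}.
What is new is a family of curves for $K\pi$, with a complex parameter,
and the proof that it reaches the $K_0^*(1430)$.

\section{Formulae}
Isospin symmetry is assumed, with $m_\pi=139.57$ MeV and $m_K=496$ MeV.
From now on $m_\pi=1$. Put
\begin{gather*}
m_\pm=m_K\pm1,\qquad \Sigma=m_K^2+1,\qquad \Delta=m_K^2-1,\qquad
s_3=(m_K+3)^2,\\
\lambda(s)=s^2-2\Sigma s+\Delta^2,\qquad L(s)=\lambda(s)/s .
\end{gather*}
Numerically $m_+^2=20.737$, $m_-^2=6.522$, $2\Sigma=27.2586$,
$\Delta^2=135.24$ and $s_3=42.952$.

The isospin amplitudes are $F^{1/2}=F^++2F^-$ and $F^{3/2}=F^+-F^-$.
The functions $G^+=F^+$ and $G^-=F^-/(s-u)$ are symmetric in $s$ and $u$.
They therefore depend only on
\[
X=-t,\qquad Y=\Delta^2-su=\lambda(s)-sX .
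\]
In the $(X,Y)$ plane, fixed $t$ is a vertical line.
Every hyperbola $(s-a)(u-a)={\rm const}$ is a straight line of slope
$-a$.
The $t$-channel cut is $X=-t'$ with $t'\ge4$.
The $s$- and $u$-channel cuts merge into
\[
N\equiv(s'-s)(s'-u)=\lambda(s')-s'X-Y=0,\qquad s'\ge m_+^2 .
\]
The partial waves are
\begin{equation}
f_\ell^I(s)=\frac1{16\pi L}\int_0^{L}dX\,
P_\ell\!\left(1-\frac{2X}{L}\right)
\left[G^++c_I(2s-2\Sigma-X)\,G^-\right],
\label{proj}
\end{equation}
with $c_{1/2}=2$, $c_{3/2}=-1$ and $Y=\lambda(s)-sX$.
For ${\rm Im}\,s>0$ the integrand has cuts only at real $X\le-4$ and on
the line ${\rm Im}\,X={\rm Im}\,s$.
Any path may thus be used which lies in the strip
$0\le{\rm Im}\,X<{\rm Im}\,s$ and touches the real axis only at $X\ge0$.

Two assumptions are made, both standard in Roy-Steiner work.

\medskip\noindent
{\bf (A)} The amplitudes have Mandelstam analyticity, with the double
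spectral boundaries of Ref.~\cite{DM}, Eqs.~(5) and (6).
The $st$ boundary is $t=T(s')$, where
\begin{equation}
T=16+\frac{64}{L(s')}\quad(s'\le s_0),\qquad
T=4+\frac{32m_+}{s'-s_3}\quad(s'\ge s_0),
\end{equation}
with $s_0=53.18$ and $32m_+=145.72$.
The $su$ boundary is $u_b=s_3+16m_+^2/(s'-m_+^2)$ below $s_0$ and
$u_b=m_+^2+16m_+^2/(s'-s_3)$ above it.

\medskip\noindent
{\bf (B)} Along the curves used, $G^\pm=O((|X|+|Y|)^\gamma)$ for some
$\gamma<1$.

\medskip
All these curves go to infinity either at fixed $t$ or at fixed $u\le0$.
In the first case $Y\sim s^2$ and (B) is the usual pair of subtractions
in $s$.
In the second it is the single subtraction used on hyperbolae in
Ref.~\cite{PR}.

The $s$-channel absorptive parts $A_s^\pm$ of $F^\pm$ are linear
combinations of
\[
A_s^I(s',X)=16\pi\sum_\ell(2\ell+1)\,{\rm Im}f_\ell^I(s')\,
P_\ell\!\left(1-2X/L(s')\right).
\]
The series converges geometrically inside the Lehmann ellipse
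\begin{equation}
E_s(s'):\qquad |X|+|X-L|<L+2T .
\end{equation}
The $su$ boundary gives no further restriction, because it lies at
$X-L=u_b-\Delta^2/s'>T$.
Indeed, below $s_0$ this quantity exceeds $36+331/(s'-m_+^2)$, while
$T<16+94/(s'-m_+^2)$; above $s_0$ it exceeds $18+331/(s'-s_3)$.

The $t$-channel absorptive parts $A_t^\pm(t',Y)$ of $G^\pm$ are the usual
Legendre series in the $\pi\pi\to K\bar K$ waves \cite{BDM}.
Their argument obeys $z_t^2=1+4Y/[(t'-4)(t'-4m_K^2)]$, and each term is a
polynomial in $Y$.
Define $S$ by $T(S)=t'$, and put
\[
W=(S+t'/2-\Sigma)^2,\qquad V=\lambda(S)+St' .
\]
The nearest singularity is at $Y=V$, and the points $z_t^2=1$ and
$z_t=0$ are $Y=0$ and $Y=V-W$.
The Lehmann ellipse therefore becomes
\begin{equation}
E_t(t'):\qquad |Y|+|Y-V+W|<V+W ,
\end{equation}
with vertices $-W$ and $V$.

Call a curve {\it admissible} if it meets the cut $N=0$ only inside
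$E_s(s')$, and the cut $X=-t'$ only inside $E_t(t')$, for all $s'$ and
$t'$.
Such a curve avoids the double spectral regions.
Near any point of it, $G^\pm$ is a regular function plus the single
integrals
\[
\frac1\pi\int ds'\,\frac{w^\pm A_s^\pm}{N}
+\frac1\pi\int dt'\,\frac{A_t^\pm}{t'+X},\qquad
w^+=2s'-2\Sigma-X,\quad w^-=1 .
\]
Where cuts cross or overlap, their discontinuities simply add.
For an admissible vertical line, Cauchy's theorem gives
\begin{equation}
G^\pm(X,Y)=G^\pm(X,Y_*)+\frac1\pi\int_{m_+^2}^\infty ds'\,
w^\pm A_s^\pm(s',X)\left[\frac1{N(Y)}-\frac1{N(Y_*)}\right].
\label{vert}
\end{equation}

Now take an admissible curve $Y=y(X)$, where $y$ is linear apart from at
most one simple pole.
Let $X_j(s')$ be the roots of $N=0$ on it.
Near a root, $N\simeq[s'+y'(X_j)](X_j-X)$.
Put $g(X)=G^\pm(X,y(X))$ and $K(Z)=1/(Z-X)-1/(Z-X_*)$.
Apply Cauchy's theorem to $K(Z)g(Z)$, with a large circle and a small
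circle round the pole of $y$.
By (B), neither circle contributes in the limit, so
\begin{align}
g(X)=g(X_*)&+\frac1\pi\int_{m_+^2}^\infty ds'\sum_j
\frac{K(X_j)\,w^\pm(s',X_j)\,A_s^\pm(s',X_j)}{s'+y'(X_j)}\nonumber\\
&-\frac1\pi\int_4^\infty dt'\,K(-t')\,A_t^\pm\bigl(t',y(-t')\bigr).
\label{graph}
\end{align}
If two roots meet, the sum over $j$ is a divided difference and stays
finite.

The only constants needed are the scattering lengths
$a^+=(a^{1/2}+2a^{3/2})/3$ and $a^-=(a^{1/2}-a^{3/2})/3$:
\[
G^+(0,0)=8\pi m_+a^+,\qquad G^-(0,0)=\frac{8\pi m_+a^-}{m_+^2-m_-^2}.
\]
The line $X=0$ is subtracted at $Y=0$.
The line $Y=100i$ is then subtracted at $X=0$, and every other vertical
line at $Y=100i$.
Any remaining curve is subtracted at a point off the cuts with $|X_*|<4$
and ${\rm Im}\,X_*>0$.
The auxiliary vertical lines are admissible because $T>4$; the line
$Y=100i$ is dealt with in Section 3.3.

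The new curves are
\begin{equation}
(X-29)(Y-1900-46X)=\mu\,[\,Y+31X-\lambda(31)\,],
\label{pencil}
\end{equation}
with $\mu$ complex.
In Mandelstam variables they are the cubics
\[
(t+29)\left[(s+46)(u+46)-C\right]+\mu(s-31)(u-31)=0,
\]
where $C=\lambda(-46)-1900=1605.14$.
For $\mu=0$ the cubic splits into a fixed-$t$ line and a hyperbola.
Otherwise it joins them smoothly, and is of the form required in
Eq.~(\ref{graph}):
\[
y(X)=1900+46X+77\mu+\frac{\mu(3881.78+77\mu)}{X-29-\mu}.
\]
The factor multiplying $\mu$ in Eq.~(\ref{pencil}) is the essential
choice.
It vanishes on the cut at $s'=31$, where the Lehmann ellipses are
tightest.
There the curve does not move at all as $\mu$ varies.

\section{The range of validity}
Sections 3.1 and 3.2 prove that {\it the curve (\ref{pencil}) is
admissible for every complex $\mu$ with $|\mu|\le9$}.
Section 3.3 deduces the regions (\ref{regions}).

\subsection{The $s$-channel ellipses}
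Define
\[
x(s)=\frac{\lambda(s)-1900}{s+46}=s-2\Sigma-46+\frac{C}{s+46},\qquad
h(s)=77-\frac{C}{s+46}.
\]
At fixed $s$, Eq.~(\ref{pencil}) reads
\begin{equation}
(X-29)(x-X)=\mu\,\frac{s-31}{s+46}\,(h+x-X).
\label{quad}
\end{equation}
For real $s'\ge m_+^2$, put $r=9|s'-31|/(s'+46)$.
Any root then obeys
\[
(|X-29|-r)\,|X-x|\le rh .
\]

Suppose that the points 29 and $x$ lie inside $E_s$, at distances at
least $d>r$ from its boundary.
Suppose that their midpoint lies at a distance at least $d_c$.
If a root were outside $E_s$, some straight line through it would miss
the ellipse.
Let $P$ and $Q$ be the distances of 29 and $x$ from that line.
Then $P-r$ and $Q$ are both at least $d-r$, and $P+Q\ge2d_c$.
Hence
\[
(|X-29|-r)\,|X-x|\ge(P-r)Q\ge(d-r)(2d_c-d).
\]
Both roots are therefore inside the ellipse provided that
\begin{equation}
(d-r)(2d_c-d)>rh .
\label{test}
\end{equation}

Let $B=\sqrt{T(T+L)}$ be the semi-minor axis.
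The distance $D$ of a real point $X_0$ from the boundary satisfies
\begin{equation}
D\ge T-{\rm dist}(X_0,[0,L]),\qquad
D^2\ge\frac{4B^2X_0(L-X_0)}{L^2}.
\label{dist}
\end{equation}
The first bound is the triangle inequality.
For the second, write the squared distance to a boundary point as a
quadratic in the cosine of its eccentric angle and minimise.
As $s'$ increases, $T$ decreases, while $L$, $x$, $h$ and $L-x$ increase.
Table 1 lists the values needed.

\begin{table}[htb]
\begin{center}\small
\begin{tabular}{c|cccccccc}
\hline
$s'$ & $m_+^2$ & 25 & 38 & 42 & $s_0$ & 58 & 65 & 91\\\hline
$L$ & 0 & 3.15 & 14.30 & 17.96 & 28.46 & 33.07 & 39.82 & 65.23\\
$T$ & $\infty$ & 36.31 & 20.48 & 19.56 & 18.25 & 13.68 & 10.61 & 7.03\\
$x$ & $-28.47$ & $-25.65$ & $-16.15$ & $-13.02$ & $-3.90$ & 0.18 & 6.20
& 29.46\\\hline
\end{tabular}
\caption{Kinematic quantities, in units of $m_\pi^2$.}
\end{center}
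\end{table}

Consider $d_c$ first.
The midpoint is displaced from the centre of the ellipse by $e$, where
\[
2e=L-x-29=17+\frac{\Delta^2}{s'}-\frac{C}{s'+46}.
\]
Below $s_0$, $|e|<1.7$ and $B^2>320+16L+2048/L>682$.
Hence $d_c=24.4$ is allowed, since $D\ge B-|e|$.
Above $s_0$, the inequality between arithmetic and geometric means gives
\[
0<2e<17-\frac{1352}{s'+46}<0.15\,(s'-2\Sigma)<0.15L .
\]
By Eq.~(\ref{dist}), $d_c=0.988B$ is allowed there.
With $z=s'-s_3$ and $L>z+15.69$,
\begin{equation}
B^2>4z+224.4+\frac{3452}{z}+\frac{21234}{z^2}.
\label{B2}
\end{equation}
The right-hand side exceeds 470, as is seen by treating $z\le44$ and
$z\ge44$ separately.
So $d_c=21.4$ is allowed for all $s'\ge s_0$.

\begin{table}[htb]
\begin{center}
\begin{tabular}{ccccccc}
\hline
range of $s'$ & $r\le$ & $h\le$ & $d$ & $d_c$ & $(d-r)(2d_c-d)\ge$ &
$rh\le$\\\hline
$m_+^2$--25 & 1.39 & 54.4 & 7 & 24.4 & 234 & 76\\
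25--38 & 0.77 & 57.9 & 1.9 & 24.4 & 52 & 45\\
38--42 & 1.13 & 58.8 & 3.4 & 24.4 & 103 & 67\\
42--$s_0$ & 2.02 & 60.9 & 5.2 & 24.4 & 138 & 124\\
$s_0$--65 & 2.76 & 62.6 & 9 & 21.4 & 210 & 173\\
65--91 & 3.95 & 65.3 & 15 & 21.4 & 307 & 258\\\hline
\end{tabular}
\caption{Verification of Eq.~(\ref{test}) up to $s'=91$.}
\end{center}
\end{table}

Table 2 verifies Eq.~(\ref{test}) up to $s'=91$.
In rows 1, 3, 4 and 5, the value of $d$ follows from the first of
Eqs.~(\ref{dist}) and the end-point values in Table 1; row 5 is split at
$s'=58$ for this purpose.

In row 2, $L+T=L+16+64/L\ge32$ deals with the point 29.
For $x$, use $x=L-(46L+1900)/(s'+46)$ and $s'\ge L+21.84$. Then
\[
x+T\ge L+\frac{64}{L}-30+\frac{1220.6}{L+67.84}
\ge0.793L+\frac{64}{L}-12.26>1.9 ,
\]
where the last fraction has been bounded below by its tangent at $L=9$.

In row 6, the ratio $x/L=(1-1900/\lambda)s'/(s'+46)$ increases.
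Both $x/L$ and $29/L$ lie between 0.155 and 0.73.
The second of Eqs.~(\ref{dist}) gives $D^2>0.52\times470>15^2$.

There remains $s'\ge91$.
Here $29\le x\le L-29$, $L>65$, and $B^2>4L+155$ by Eq.~(\ref{B2}).
For both points,
\[
D^2\ge116\left(4+\frac{39}{L}-\frac{4495}{L^2}\right)>400,
\]
so $d=20$ is allowed.
Put $v=\sqrt{s'+13}$.
Eq.~(\ref{B2}) gives $B>2v$, so one may take $2d_c=3.95v$.
With $h<77$, Eq.~(\ref{test}) reduces to
\[
(83-3.95v)(v^2+96)<8820 .
\]
The maximum of the left-hand side for $v\ge0$ is near $v=11.1$ and is
below 8600.
This completes the $s$-channel condition.

\subsection{The $t$-channel ellipses}
At $X=-t'$, Eq.~(\ref{pencil}) gives
\[
Y-Y_0=\frac{77\mu\,(t'-21.413)}{t'+29+\mu},\qquad Y_0=1900-46t' .
\]
Hence
\[
|Y-Y_0|\le\delta\equiv693\,\frac{|t'-21.413|}{t'+20}<693 .
\]
The ellipse $E_t$ contains every point closer than $\min(W,V)$ to the
segment joining its foci.
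It is therefore enough that $\delta$ be smaller than each of
\[
W,\qquad V,\qquad Y_0+W,\qquad V-Y_0=(S+46)\,[x(S)+T(S)] .
\]
The quantity $x+T$ is the distance from $x$ to a vertex of $E_s$.
By Section 3.1 it is at least 1.9, and at least 9 if $S\ge s_0$.

If $t'\le T(s_0)=18.25$, then $S\ge s_0$ and $\delta<503$.
Also $W>1700$, $V>1500$, $Y_0>0$ and $V-Y_0>99\times9$.
All four conditions hold.

If $t'\ge T(s_0)$, then $L(S)=64/(t'-16)$ and $S\ge L(S)+m_+^2$.
The four conditions are checked in turn.
\begin{enumerate}
\item $\sqrt W\ge7.1+t'/2+64/(t'-16)>26.41$, so $W>697>\delta$.
\item $V>20.7t'$, whereas $\delta<18.2t'$.
\item $W>(7.1+t'/2)^2+64$, so $Y_0+W>(t'/2-38.9)^2+501$.
For $t'\le120$, $\delta<489$.
For $t'\ge120$, $Y_0+W>940$.
\item For $t'\le30.5$, $V-Y_0>66.7\times1.9>126$ and $\delta<125$.
Beyond this point $V-Y_0>66.7t'-1900$.
That bound starts above 134 and rises with slope 66.7, while the slope of
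$\delta$ is below 12.
\end{enumerate}
The curve (\ref{pencil}) is thus admissible for $|\mu|\le9$.

\subsection{Pole positions}
It remains to find a path in Eq.~(\ref{proj}) along which every point
lies on an admissible curve.

Take $|s-100|\le35$ with ${\rm Im}\,s>0$, and write
$\sigma={\rm Re}\,s$.
The path has three parts.

The first runs along the real axis from 0 to 29.
The vertical lines through it are admissible, because $E_s$ is convex and
contains both ends.

The second is the straight segment from 29 to $x(s)$, with $\mu$
determined at each point by Eq.~(\ref{quad}).
At a fraction $\tau$ of the way along it, the real part of $h+x-X$ is at
least $(1-\tau)R_1+\tau R_2$.
Here $R_1=\sigma-25.26$ and $R_2=77-C/111>7.9^2$.
Since $R_1/\tau+R_2/(1-\tau)\ge(\sqrt{R_1}+\sqrt{R_2})^2$,
\[
|\mu|\le\frac{|s+46|\,|x-29|^2}{|s-31|\,(\sqrt{\sigma-25.26}+7.9)^2}.
\]
Now $x-29=(s-90.499)(s+34.241)/(s+46)$.
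Throughout the disc,
\[
|s-90.499|^2\le19(\sigma-31)+4.4,\qquad
\frac{|s+34.241|^2}{|s+46|}\le|s-31|+54.8 .
\]
So $|\mu|\le9$ provided that
\[
[19(\sigma-31)+4.4]\left[1+\frac{54.8}{\sigma-31}\right]
\le9\left(\sqrt{\sigma-25.26}+7.9\right)^2 .
\]
The left-hand side is convex in $\sigma$ and the right-hand side is
concave, so only the ends need checking.
At $\sigma=65$ the inequality reads $1699<1815$.
At $\sigma=135$ it reads $3024<3038$.

The third part consists of the points
$X_\tau=(\lambda(s)-1900\tau)/(s+46\tau)$, as $\tau$ falls from 1 to 0.
It runs from $x(s)$ to $L(s)$, and $X_\tau$ lies on the line
$Y=\tau(1900+46X)$.
This line meets the cut $N=0$ between $x(s')$ and $L(s')$, and the
$t$-channel cut at $\tau Y_0$.
It is admissible by convexity.

Finally,
\[
{\rm Im}\,X_\tau={\rm Im}\,s\left(1-\frac{C_\tau}{|s+46\tau|^2}\right),
\qquad C_\tau=\lambda(-46\tau)-1900\tau ,
\]
and $0<C_\tau<1606<65^2$.
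The whole path therefore lies in the strip required below
Eq.~(\ref{proj}).
This proves the first of the regions (\ref{regions}); its lower half
follows by reflection.

On the real axis the formula is understood as a boundary value.
The disc covers $65\le s\le135$.
For $s<65$ one has $x(s)<29$, and the second part of the path is not
needed.
Either $L\le29$, or the first and third parts join where $X_\tau=29$.

For the $\kappa$, straight lines suffice.
A horizontal line is admissible if $|Y|<633$.
To see this, note that it meets $N=0$ at $X=L-Y/s'$, and that
\[
s'T\ge4z+317.5+\frac{6258}{z}>633,\qquad
s'T\ge(L+20.7)\left(16+\frac{64}{L}\right)>686
\]
above and below $s_0$ respectively.
In the $t$-channel, $W>697$ and $V>S\,T(S)>633$.

The vertical line through $X_1=5+10i$ is admissible too.
If $T>11.2$, this follows from $|X_1|<T$.
Otherwise $L>38$, and $|X_1|+|X_1-L|-L<7.7<2T$.

Take the path straight from 0 to $X_1$ using vertical lines, then straight
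to $L(s)$ using horizontal lines.
On the second leg $Y$ goes linearly from $\lambda(s)-sX_1$ to zero.
Expanding this quadratic about $s=19+21i$ gives, for $|s-19-21i|\le6.5$,
\[
|Y|\le354.6+32.6\times6.5+6.5^2<609 .
\]
Both $X_1$ and $L(s)$ lie in the required strip.
This completes the proof of the following statement.

\medskip\noindent
{\bf Result 1.} {\it Under assumptions (A) and (B),
Eqs.~(\ref{proj}), (\ref{vert}) and (\ref{graph}) give every $K\pi$
partial wave throughout the regions (\ref{regions}).
The input consists of the two S-wave scattering lengths and the imaginary
parts of the $K\pi\to K\pi$ and $\pi\pi\to K\bar K$ partial waves on the
real axis.
Every Legendre series is used inside its Lehmann ellipse.}

\medskip
Elastic unitarity makes the S-matrix element on the second sheet the
reciprocal of that on the first \cite{DM}.
The second-sheet scalar poles in these regions are therefore the
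solutions of
\begin{equation}
1+2i\,\frac{\sqrt{\lambda(s)}}{s}\,f_0^{1/2}(s)=0
\label{pole}
\end{equation}
and their complex conjugates.

The first disc includes every $\sqrt s$ within 220 MeV of 1396 MeV.
It contains the $K_0^*(1430)$ positions of Refs.~\cite{Bugg} and
\cite{Pade}, with their errors.
The second includes every $\sqrt s$ within 75 MeV of $680+300i$ MeV.
Its reflection contains Bugg's $\kappa$ with its errors, and the whole
range $(630$--$730)-i(260$--$340)$ MeV of the Particle Data Group
\cite{PDG}.

\subsection{Why hyperbolae are not enough}
{\bf Result 2.} {\it If ${\rm Re}\,s\ge101$, every path from $X=0$ to
$X=L(s)$ contains a point which lies on no admissible straight line, real
or complex.}

\medskip
The ellipse $E_s(31)$ has centre 4.052 and semi-major axis 27.95.
It lies inside the circle $|X-4.05|=28$.
The point $L(s)$ is outside this circle, so the path crosses it at some
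point $X$.
The vertical line through that point is not admissible.

Suppose that some other line through it is admissible.
Along that line,
\[
n\equiv(s-31)(u-31)=\lambda(31)-31X-Y
\]
is linear in $X$, and it vanishes at a point $X'$ of $E_s(31)$.
At $X=-120$ the line must lie in $E_t(120)$, for which $S=21.618$ and
$W=4622.5$.
There $|n|<\lambda(31)+3720+W<8594$.
By linearity, at the crossing point
\[
|n|<8594\,\frac{|X-X'|}{|120+X'|}<8594\times\frac{56}{96.05}<5011 .
\]
But at that point $|s-31|\ge70$ and
$|u-31|=|s+31-2\Sigma-X|>72.6$, so $|n|>5080$.
This is a contradiction.

On the real axis, $s=101$ corresponds to 1.403 GeV.
The $K_0^*(1430)$ poles of Refs.~\cite{Bugg} and \cite{Pade} have
${\rm Re}\,s=103.6$ and 104.5, and stay above 101 within their errors.

\section{Discussion of results}
The range of $K\pi$ partial-wave dispersion relations rises from 1.05 to
1.62 GeV, and the $K_0^*(1430)$ comes within their complex domain.
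As a check on the conventions, the bound $L+T\ge32$ reproduces the known
fixed-$t$ limit: $L(s)=32$ at 1.05 GeV.

Eq.~(\ref{pole}) contains no resonance shape, form factor or cut-off.
The sub-threshold continuation of the $K\eta'$ channel, which contributed
20--30 MeV to the systematic error of Ref.~\cite{Bugg}, does not arise.
The S-wave is linear in the real-axis input, and no derivatives of a fit
are needed.
The input is of the same kind as that already used for the $\kappa$
\cite{PR,Review}.

There are two limitations.
First, the integrals have not been evaluated with data.
The improvement is in the formula and its range, and the best numerical
pole positions remain those of Refs.~\cite{DM,PR,Pade}.

Second, Eq.~(\ref{pole}) locates poles on the sheet reached through the
elastic cut.
In a fit such as Bugg's, where $K\eta$ is omitted, that sheet adjoins the
physical axis up to the $K\eta'$ threshold.
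If the $K\eta$ coupling of the $K_0^*(1430)$ is kept, the pole on the
adjoining sheet is displaced from this one, and finding it requires the
$K\eta$ amplitudes as well.
The same distinction matters much more for the strongly inelastic
$K^*(1410)$ and $K_2^*(1430)$, although their partial waves are given
throughout the disc.

The constants in Eq.~(\ref{pencil}) were chosen so that every inequality
can be checked by hand.
They have not been optimised, and the $K_0^*(1950)$ lies outside the
regions established here.

\end{document}
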